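\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

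\begin{document}

\centerline{\large\bf BOUNDED MONODROMY}
\centerline{\large\bf AND AFFINE SCHUBERT VARIETIES}
\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{2em}

\noindent
{\small {\sc abstract.} The variety of pairs $(\Phi,N)$ of
$n\times n$ matrices with $\Phi$ invertible, $N$ nilpotent and
$\Phi N=qN\Phi$ has one component for each Jordan type of $N$.
We prove that every union of components obtained by bounding the
Jordan type from above is Cohen-Macaulay, for every $q$ including
the roots of unity, and we determine which single components are
Cohen-Macaulay. The same results follow for the unipotent
$\ell$-adic local Galois deformation rings of $GL(n)$, for all
$\ell\neq p$ larger than a constant depending only on $n$.}
\\[2em]
Many questions about automorphic forms come down to the
singularities of local Galois deformation rings. The
Cohen-Macaulay property is especially useful, since it allows the
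patching method to give integral results. Away from the residue
characteristic, and for unipotent inertia, these rings are local
rings of a simple matrix variety: the pairs $(\Phi,N)$, Frobenius
and monodromy, with $\Phi N=qN\Phi$.

In applications one keeps only part of this variety: either a
single component, or all the components below a given Jordan type
of $N$, as happens at parahoric level. The singularities of these
pieces are known in few cases. Bellovin \cite{B} left the
structure of the components as an open question, including whether
the subregular component for $GL(3)$ is a local complete
intersection. The hardest case is when $q$ is a root of unity
modulo $\ell$, for then the matrix equation need not define a
complete intersection.

In this paper we show that every upper bound on the monodromy
defines a Cohen-Macaulay variety, whatever the value of $q$.
A single component, on the other hand, is Cohen-Macaulay exactly
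when all its Jordan blocks have the same size $k$ and, if $q$ has
finite order $e$, either $\gcd(k,e)=1$ or $n<\lcm(k,e)$.
Locally $N$ is a representation of a quiver, and the nilpotent
representations form an open subset of a union of affine Schubert
varieties. We prove a vanishing theorem for differential forms on
these Schubert varieties, and a Koszul complex converts it into
the Cohen-Macaulay property. We work over $\CC$ with $q$ as a
variable, so the conclusions pass to deformation rings for large
$\ell$, uniformly in $q$.

For $q$ a prime power in characteristic zero, the whole variety is
reduced and Cohen-Macaulay by Hartl and Hellmann \cite{HH}, and
Funck \cite{F} determined its smooth components. Integrally,
Shotton \cite{Sh} found explicit equations for $n=2$, and Funck and
Shotton \cite{FS} proved that the Steinberg component is
Cohen-Macaulay for $n\leq 3$ and $q\equiv 1$ modulo $\ell$.
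Recently Sempliner and Yang \cite{SY} used the $q$-commuting scheme
to prove that the commuting scheme is normal and Cohen-Macaulay.
Our use of Hodge modules and Koszul complexes follows Ginzburg
\cite{G} and, for logarithmic forms, Brion \cite{Br}. For finite
flag varieties our vanishing theorem is closely related to the
theorem of Bezrukavnikov and Riche \cite{BR} on the components of
the Steinberg variety, and to the work of Davis and Vilonen
\cite{DV}.
\\[1em]
{\bf Contents.}
{\bf 1.} Monodromy and quivers \quad
1.1 Weil-Deligne varieties \quad
1.2 The local model \quad
1.3 Codimension one \quad
1.4 Affine Schubert varieties \quad
{\bf 2.} Differential forms and Cohen-Macaulay rings \quad
2.1 Hodge modules and Koszul complexes \quad
2.2 The main theorem \quad
2.3 Proof of the main theorem: vanishing \quad
2.4 Deformation rings

\section{Monodromy and quivers}

\subsection{Weil-Deligne varieties}

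Until \S2.4 we work over $\CC$. Let $G=GL(n)$, with Lie algebra
$\fg$. For a partition $\lam$ of $n$, let $O_\lam\subset\fg$ be the
nilpotent class of Jordan type $\lam$. We write $\mu\leq\lam$ for
the dominance order, that is, for $O_\mu\subset\overline{O_\lam}$.
Define
$$
W^\circ_\lam=\{(\Phi,q,N)\in G\times\CC^\times\times O_\lam
\mid \Phi N=qN\Phi\},
$$
and let $W_\lam$ be its closure in $G\times\CC^\times\times\fg$.
A {\it lower set} is a non-empty set $\Lam$ of partitions such that
$\mu\leq\lam\in\Lam$ implies $\mu\in\Lam$. The {\it variety of
bounded monodromy}
$$
W_\Lam=\bigcup_{\lam\in\Lam}W_\lam
$$
consists of all solutions whose Jordan type lies in $\Lam$. We give
$W_\lam$ and $W_\Lam$ their reduced structures, and write
$W_{\lam,q}$ and $W_{\Lam,q}$ for their scheme-theoretic fibers over
$q\in\CC^\times$.

The map $W^\circ_\lam\to O_\lam$ is a bundle whose fiber is the
stabilizer of $N$ in $G\times\CC^\times$. This group is connected,
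with reductive quotient $\prod_k GL(m_k)\times\CC^\times$, where
$m_k$ is the number of parts equal to $k$. The factor $GL(m_k)$
records the action of $\Phi$ on the generators of the Jordan blocks
of size $k$. If the $a_i$ are the eigenvalues on these generators,
then the eigenvalues of $\Phi$ form the {\it strings}
$$
a_i,\ qa_i,\ \ldots,\ q^{\lam_i-1}a_i .
$$
In particular $W^\circ_\lam\to\CC^\times$ is smooth, with
irreducible fibers $W^\circ_{\lam,q}$ of dimension $n^2$.

\head{Proposition.} {\it Each fiber $W_{\lam,q}$ is irreducible of
dimension $n^2$. The fibers $W_{\lam,q}$ and $W_{\Lam,q}$ are
generically smooth.}

\head{Proof.} Suppose that a general point of $W^\circ_{\mu,q}$ lies
in $W_\lam$. Then $\mu\leq\lam$. Also the eigenvalues of $\Phi$ can
be divided into strings of lengths $\lam_i$, since this is a closed
condition. But the $\mu$-strings of a general point lie in distinct
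cosets of $q^\ZZ$. So $\lam$ refines $\mu$, whence $\lam\leq\mu$ and
$\lam=\mu$.

Every component of $W_{\lam,q}$ or $W_{\Lam,q}$ has dimension $n^2$,
so it is the closure of some $W^\circ_{\mu,q}$. By the above, the
total space coincides with $W^\circ_\mu$ near its general point.
$\bullet$

\subsection{The local model}

Fix $q_0\in\CC^\times$ and a semisimple $\Phi_0\in G$ with
eigenspaces $E_a$. Let
$$
V=\bigoplus_a \mathrm{Hom}(E_a,E_{q_0a}),\qquad
H=\prod_a GL(E_a)\times\CC^\times .
$$
Thus $V$ is a space of representations of a union of oriented cycles
if $q_0$ is a root of unity, and of equioriented quivers of type $A$
otherwise. The group $H$ acts by $(g,c)N=c^{-1}gNg^{-1}$, and an
element $\xi=(x,t)$ of its Lie algebra $\fh$ acts by
$\xi N=[x,N]-tN$.

The variety $\NN_V$ of nilpotent elements of $V$ has finitely many
$H$-orbits. Each $N\in\NN_V$ is a direct sum of {\it segments}: the
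segment $\sig=(a,k)$ is a Jordan block of size $k$ generated by a
vector of $E_a$. Its {\it dimension vector} $\dim\sig$ counts its
basis vectors in each eigenspace. An orbit is determined by the
multiplicities $m_\sig$ of its segments.

Let $C\subset\fh\times V$ be the scheme defined by $\xi N=0$. For an
orbit $O\subset\NN_V$ and a closed $H$-stable set $Y\subset\NN_V$,
define the reduced varieties
$$
C^\circ_O=C\cap(\fh\times O),\qquad
C_O=\overline{C^\circ_O},\qquad
C_Y=\bigcup_{O\subset Y}C_O .
$$
Since $C^\circ_O$ is the vector bundle of isotropy algebras, $C_O$ is
irreducible of dimension $d=\dim\fh$. It is a cone with vertex $0$.

\head{Proposition.} {\it
(i) The analytic germ of $W_\lam$ at $(\Phi_0,q_0,0)$ is the product
of a smooth germ with the germ at $0$ of $\bigcup C_O$, the union
being over the orbits of Jordan type $\lam$. The isomorphism is the
same for all $\lam$, and $q=q_0e^t$.\\
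(ii) At a general point $(\xi,N)$ of $C_O$, the element $\xi$ is
semisimple, its kernel $V^\xi$ is contained in $O$ near $N$, and
$C$ is smooth.}

\head{Proof.} (i) Write $\Phi=e^y\Phi_0e^xe^{-y}$, with $x$ in the
centralizer of $\Phi_0$ in $\fg$ and $y$ in a complementary subspace.
These are local coordinates on $G$. For small $x$ and $t$, the
equation $\Ad(\Phi_0e^x)N=q_0e^tN$ holds if and only if $N\in V$ and
$[x,N]=tN$.

(ii) The isotropy algebra of $N$ contains the elements $(x,t)$ for
which $x$ is diagonal in a Jordan basis, with eigenvalues
$b_i,b_i+t,b_i+2t,\ldots$ on the $i$th block. These form the Lie
algebra of a maximal torus of the stabilizer, and for general $b_i,t$
the eigenvalues are distinct. So a general $\xi$ has this form. Then
$V^\xi$ is spanned by the matrix units occurring in $N$, and the
diagonal torus moves $N$ through an open subset of $V^\xi$. Finally
$V=\xi V\oplus V^\xi=\xi V+\fh N$, so the equations of $C$ have
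surjective differential. $\bullet$

\medskip
Any non-empty closed subset of $W_{\Lam,q_0}$ which is stable under
conjugation and under scaling of $N$ contains a point
$(\Phi_0,q_0,0)$ with $\Phi_0$ semisimple. Hence it suffices to test
the reduced, normal and Cohen-Macaulay properties at such points.
For instance, suppose $q_0$ is not a root of unity. Then some $x_0$
satisfies $[x_0,N]=N$ on all of $V$, and the substitution
$x\mapsto x-tx_0$ makes the local model a product with the $t$-line.
Thus $W_{\lam,q_0}$ is reduced.

\subsection{Codimension one}

\head{Proposition.} {\it The varieties $W_\lam$ and $C_O$ are
nonsingular in codimension one.}

\head{Proof.} By Proposition 1.2 it suffices to treat $W_\lam$. By
Proposition 1.1 we may discard finitely many fibers, and assume that
$q^i\neq1$ for $1\leq i\leq n$. Let
$X\subset G\times\CC^\times\times\fg$ be the scheme defined by
$\Ad(\Phi)N=qN$. Here $N$ is automatically nilpotent, so $X$ is the
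disjoint union of the $W^\circ_\mu$, all of dimension $n^2+1$.

Differentiate the equations with respect to $\Phi$ and $N$. The
cokernel of the differential is the cokernel of $\Ad(\Phi)-q$ on
$\fg/[\fg,N]$, which is a vector bundle over $W^\circ_\mu$. In the
notation of \S1.1, the eigenvalues of $\Ad(\Phi)$ on this bundle are
$q^{m-\mu_j}a_i/a_j$ for $1\leq m\leq\min(\mu_i,\mu_j)$. So up to a
unit the determinant is
$$
\delta=\prod_{i\neq j}\ \prod_{m=1}^{\min(\mu_i,\mu_j)}
\bigl(a_i-q^{\,\mu_j-m+1}a_j\bigr).
$$
All the exponents are positive, so the factors are distinct and
$\delta$ is square-free. The map taking a point of $W^\circ_\mu$ to
$q$ and to the characteristic polynomials of its components in the
$GL(m_k)$ is flat with reduced fibers. Hence $\delta$ defines a
reduced divisor on $W^\circ_\mu$. Outside a subset of codimension
two, then, $\delta$ is either non-zero or a local coordinate.

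If $\delta\neq0$, then $X$ is smooth. If $\delta$ is a local
coordinate, the cokernel has dimension one, so $X$ is locally a
hypersurface in a variety smooth over the $q$-line. Its equation has
the form $uf=0$, where $u=0$ defines $W^\circ_\mu$. Computing the
Fitting ideal of the cokernel from this equation, we find
$(f)=(\delta)$ on $W^\circ_\mu$. Thus $X$ consists of two smooth
transversal branches. Since $W^\circ_\mu$ is open in $W_\mu$, the
branch $u=0$ is all of $W_\mu$ near our point, and any other $W_\lam$
through the point is the branch $f=0$. $\bullet$

\subsection{Affine Schubert varieties}

By a {\it partial affine flag variety} we mean a product of varieties
of periodic lattice chains, attached to a product of general linear
groups. Its {\it cells} are the orbits of a fixed Iwahori subgroup.
They are affine spaces, and their closures are the {\it Schubert
varieties}.

The following is due to Lusztig \cite[\S11]{L}. It is the periodic
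form of Zelevinsky's bijection \cite{Z} for quivers of type $A$,
which was shown to be an isomorphism of schemes in \cite{LM}. We
recall the construction.

\head{Proposition.} {\it There is an $H$-equivariant isomorphism of
$\NN_V$ with an open subset of a finite union of Schubert varieties
in a partial affine flag variety. Each orbit $O$ is the intersection
of $\NN_V$ with an $H$-stable orbit $O'$ of a parahoric subgroup.}

\head{Proof.} Taking a product, we may assume that the eigenvalues
of $\Phi_0$ lie in one coset of $q_0^\ZZ$. Then $E=\CC^n$ is graded
by $\ZZ/e$, and $V$ consists of the maps of degree one. (If $q_0$ has
infinite order, take $e$ large.) Give $z$ degree one. Let $S$ be the
variety of graded $\CC[[z]]$-submodules $L\subset E[[z]]$ such that
$E[[z]]/L$ has the same graded dimension as $E$.

The $\CC[[z^e]]$-lattices $z^{-i}L_i$ in $E((z))_0$ form a periodic
chain, and this embeds $S$ in a partial affine flag variety. The
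graded automorphisms of $E[[z]]$ form a parahoric subgroup. Its
orbits on $S$ correspond to the isomorphism classes of the graded
module $E[[z]]/L$. On the open set where $E\to E[[z]]/L$ is
bijective, multiplication by $z$ defines an element of $\NN_V$, and
the inverse map is $N\mapsto(z-N)E[[z]]$. The group $H$ acts through
constant automorphisms and rescaling of $z$. $\bullet$

\section{Differential forms and Cohen-Macaulay rings}

\subsection{Hodge modules and Koszul complexes}

For a bounded complex $M$ of mixed Hodge modules on a variety $S$,
consider the complex of coherent sheaves
$$
\Om(M)=\bigoplus_p\ \gr^F_{-p}\DR(M)[2p].
$$
Let $\QQ_S$ be the constant Hodge complex. For a locally closed set
$j:U\to S$, put $\QQ^!_U=j_!\QQ_U$ and $\QQ^*_U=j_*\QQ_U$, all
functors being derived. We use the six operations and the following
facts from Saito's theory \cite{S1}, \cite{S2}, \cite{S3}.

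\begin{itemize}
\item[(H1)] $\Om$ is a triangulated functor. It commutes with proper
direct images, takes Verdier duality to Grothendieck duality, and
satisfies $\Om(M(-1)[-2])=\Om(M)$.

\item[(H2)] Let $D=D'+D''$ be a simple normal crossing divisor on a
smooth variety. If $M$ extends the constant sheaf by $!$ across $D'$
and by $*$ across $D''$, then
$\Om(M)=\bigoplus_p\Om^p(\log D)(-D')[p]$, compatibly with pull-back
of forms. For any $S$, the complex $\Om(\QQ_S)$ is the sum of the
shifted Du Bois complexes $\underline{\Om}^p_S[p]$, so there is a
natural map $\OO_S\to\Om(\QQ_S)$.

\item[(H3)] If $M$ lies in perverse degrees $\leq0$, then each
$\gr^F_{-p}\DR(M)$ lies in cohomological degrees $\leq0$.

\item[(H4)] If $f$ is smooth, then \'etale locally
$\Om(f^*M)\cong\bigoplus_a f^*\Om(M)\otimes\Om^a_f[a]$.
\end{itemize}

Call $M$ {\it connective} if $\Om(M)$ lies in degrees $\leq0$, and
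put $\tau(M)=\mathcal{H}^0\,\Om(M)$. Connective complexes are closed
under extensions and direct summands, and $\tau$ is right exact on
them. Call $S$ {\it good} if $\QQ_S$ is connective and
$\OO_S\to\tau(\QQ_S)$ is onto. By (H4), both properties may be tested
after a smooth surjective pull-back, and $\tau$ of a connective
complex commutes with smooth pull-back. If $S$ is closed in a smooth
variety $A$, the triangle $\QQ^!_{A\setminus S}\to\QQ_A\to\QQ_S$
shows that
\begin{equation}\label{good}
S\mbox{ is good}\quad\Longleftrightarrow\quad
\QQ^!_{A\setminus S}\mbox{ is connective.}
\end{equation}

Now let $R=\CC[\fh\times V]$, graded by the degree in $\fh^*$. For a
bounded complex $K$ of graded $R$-modules with finitely generated
cohomology, let $K_0$ be its derived restriction to $\xi=0$, and put
$K^\vee=R\mathrm{Hom}_R(K,R[\dim V])$.

Let $\pi:Z\to V$ be a proper $H$-equivariant map from a smooth
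connected variety, and $D\subset Z$ an $H$-stable simple normal
crossing divisor. The action defines a section $\theta$ of
$T_Z(-\log D)$ over $\fh\times Z$. Its Koszul complex $\KK$ has
$\Om^p(\log D)$ in degree $-p$. Define
$$
K^*=R\Gamma(\fh\times Z,\KK),\qquad
K^!=R\Gamma(\fh\times Z,\KK(-D)).
$$
Both are supported on the image of the zero locus of $\theta$, which
lies in $C$. By Grothendieck duality and (H2),
$$
(K^*)^\vee\cong K^!,\qquad
K^*_0=\Om(\pi_*\QQ^*_{Z\setminus D}),\qquad
K^!_0=\Om(\pi_*\QQ^!_{Z\setminus D}).
$$
For $Z=V$ and $D=\emptyset$ we get the self-dual Koszul complex $K_V$
of the equations of $C$, with $H^0(K_V)=\CC[C]$.

\head{Proposition.} {\it
(i) If $K_0$ lies in degrees $\leq0$, then so does $K$, and
$H^0(K)/\fh^*H^0(K)=H^0(K_0)$.\\
(ii) If $K$ and $K^\vee$ lie in degrees $\leq0$, and the support of
$K$ has dimension at most $d$, then $K$ is zero or a Cohen-Macaulay
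module of dimension $d$.\\
(iii) If $\pi(Z\setminus D)$ does not meet the orbit
$O\subset\NN_V$, then $K^*$ and $K^!$ vanish at a general point of
$C_O$.}

\head{Proof.} (i) Apply the graded Nakayama lemma to the highest
cohomology module of $K$.

(ii) A module supported in dimension at most $d$ has
$\mathrm{Ext}^i(-,R)=0$ for $i<\dim V$. Hence $K=(K^\vee)^\vee$ and
$K^\vee$ also lie in degrees $\geq0$. So $K$ is a module with
$\mathrm{Ext}^i(K,R)=0$ for $i\neq\dim V$.

(iii) Let $(\xi,N)$ be general in $C_O$, and suppose that $\theta$
vanishes at $(\xi,y)$ with $\pi(y)=N$. Since $\xi$ is semisimple,
there are coordinates at $y$ in which $D=\{y_1\cdots y_k=0\}$ and
$\xi=\sum c_iy_i\,\partial/\partial y_i$. Vanishing as a logarithmic
vector field means that $c_1=\cdots=c_k=0$. So $\xi$ has zeros in
$Z\setminus D$ arbitrarily near $y$. Their images lie in $V^\xi$ near
$N$, hence in $O$ by Proposition 1.2. This is a contradiction.
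$\bullet$

\subsection{The main theorem}

\head{Theorem.} {\it
(i) For every lower set $\Lam$, the variety $W_\Lam$ is
Cohen-Macaulay. For every $q\in\CC^\times$, the fiber $W_{\Lam,q}$ is
reduced and Cohen-Macaulay.\\[.3em]
(ii) For an orbit $O\subset\NN_V$, the following are equivalent:
$C_O$ is Cohen-Macaulay; $C_O$ is normal; the distinct segments of
$O$ have linearly independent dimension vectors.\\[.3em]
(iii) The component $W_{\lam,q}$ is Cohen-Macaulay if and only if
$\lam=(k^m)$ is a rectangle and, in case $q$ has finite order $e$,
$$
\gcd(k,e)=1\qquad\mbox{or}\qquad n<\lcm(k,e).
$$}

\head{Proof.} By a {\it log resolution} of an orbit $O$ we mean a
proper map $\pi:Z\to\overline O$ from a smooth variety, which is an
isomorphism over $O$, such that $D=Z\setminus\pi^{-1}(O)$ is a simple
normal crossing divisor. We shall deduce the theorem from three
statements, which are proved in the next section.
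\begin{itemize}
\item[(a)] For each orbit $O\subset\NN_V$, the complexes $\QQ^!_O$
and $\QQ^*_O$ are connective.
\item[(b)] Each closed $H$-stable $Y\subset\NN_V$ is good.
\item[(c)] Each orbit $O\subset\NN_V$ has an equivariant log
resolution for which
$\tau(\QQ^*_O)=\bigoplus_pR^p\pi_*\Om^p(\log D)$ is generated by
$H$-invariant sections.
\end{itemize}

(i) We show that $C_Y$ is Cohen-Macaulay for each closed $H$-stable
$Y\subset\NN_V$. Choose an equivariant proper map $\pi:Z\to V$, an
isomorphism over $U=V\setminus Y$, such that $Z$ is smooth and
$D=\pi^{-1}(Y)$ is a simple normal crossing divisor. (If $U$ is
empty, take $K^*=K^!=0$.) Pull-back of forms gives a map
$K_V\to K^*$. Complete its dual to a triangle
$$
K^!\to K_V\to K .
$$
Let $i:Y\to V$ be the inclusion. Then $K_0=\Om(\QQ_Y)$ and
$(K^\vee)_0=\Om(i_*i^!\QQ_V)$. The complex $\QQ_Y$ is an iterated
extension of the $\QQ^!_O$ with $O\subset Y$. Similarly $i^!\QQ_V$ is
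an iterated extension of the $\QQ^*_O(-c)[-2c]$, where $c$ is the
codimension of $O$. So both are connective by (a). Furthermore $K$
vanishes over $U$, so it is supported on $C_Y$. By Proposition 2.1,
$K$ is zero or a Cohen-Macaulay module of dimension $d$.

By (b) and (\ref{good}), $\QQ^!_U$ is connective, so $K^!$ lies in
degrees $\leq0$. Thus $K$ is a quotient of $H^0(K_V)=\CC[C]$. At a
general point of each component of $C_Y$ we have $K^!=0$, so there
$K$ agrees with $\CC[C]$, which is smooth by Proposition 1.2. A
generically reduced Cohen-Macaulay ring is reduced, and hence
$K=\CC[C_Y]$.

By \S1.2, $W_\Lam$ is Cohen-Macaulay. Its fibers are Cartier
divisors, so they are Cohen-Macaulay too. They are reduced by
Proposition 1.1.

\medskip
(ii) Form $K^*$ and $K^!$ from the resolution in (c). They are
supported on $C_{\overline O}$. By (a) and Proposition 2.1, $K^*$ is
a Cohen-Macaulay module $F$ of dimension $d$, whose support contains
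no $C_{O_1}$ with $O_1\neq O$. Since $\KK$ is a sheaf of commutative
differential graded algebras, $F$ is a commutative $R$-algebra. Over
$O$, the section $\theta$ is regular with zero scheme $C^\circ_O$.
Hence $F$ is a finite birational extension of $\CC[C_O]$. By
Proposition 1.3 and Serre's criterion, $F$ is the normalization, and
$C_O$ is Cohen-Macaulay if and only if it is normal.

We have $F/\fh^*F=\tau(\QQ^*_O)$. By (c), complete reducibility and
Nakayama's lemma, $F$ is generated as an $R$-module by $F^H$.
Therefore $C_O$ is normal if and only if the map
$$
R^H=\CC[\fh]^H\longrightarrow F^H
$$
is onto.

Let $S$ be the stabilizer of some $N\in O$, with Lie algebra $\fs$.
Then $F^H\subset\CC[C^\circ_O]^H=\CC[\fs]^S$. A general element of
$\fs$ is semisimple, so these invariants come from the reductive
quotient $\prod_\sig GL(m_\sig)\times\CC^\times$. Thus $\CC[\fs]^S$
is the polynomial ring in $t$ and the $p_{j,\sig}$ with
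$1\leq j\leq m_\sig$, where $p_{j,\sig}$ is the $j$th power sum of
the eigenvalues of $x$ on the generators of the segments $\sig$. This
ring is integral over $\CC[\fh]^H$, so it equals $F^H$. The image of
$\CC[\fh]^H$ is generated by $t$ and the elements
$$
\tr(x^j|E_a)\ \equiv\ \sum_\sig(\dim\sig)_a\,p_{j,\sig}\pmod t .
$$
If the vectors $\dim\sig$ are independent, we obtain every
$p_{j,\sig}$ modulo $t$, and the map is onto by induction on the
degree. If they are dependent, it is not onto in degree one.

\medskip
(iii) The Cartier divisor $W_{\lam,q}$ is Cohen-Macaulay if and only
if $W_\lam$ is Cohen-Macaulay along it. In that case $W_\lam$ is
normal there, by Proposition 1.3, and so has a single branch at each
such point. Take $q_0=q$. By Proposition 1.2 and part (ii), our
condition is therefore the following: {\it for every $\Phi_0$, there
is at most one orbit of Jordan type $\lam$ in $V$, and its distinct
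segments are independent.}

Suppose that $\lam$ has two parts $k\neq l$. Place the other parts in
unrelated cosets of $q^\ZZ$, and compare the sums of segments
$$
(1,k)+(q^k,l)\qquad\mbox{and}\qquad(1,l)+(q^l,k).
$$
They have the same dimension vector, and they are different unless
$q^k=q^l=1$. In that case $(1,k)$ and $(1,l)$ are distinct segments
with proportional dimension vectors. Either way the condition fails.

Now let $\lam=(k^m)$. If $q$ has infinite order, all the segments of
size $k$ are independent, and the condition holds. Let $q$ have order
$e$, and put $g=\gcd(k,e)$. A relation
$\sum_{i\in\ZZ/e}c_i\dim(q^ia,k)=0$ means that
$$
\Bigl(\sum c_iy^i\Bigr)(1+y+\cdots+y^{k-1})\equiv0\pmod{y^e-1}.
$$
This holds exactly when $(c_i)$ has period $g$ and sum zero. If $g=1$
there are no relations. If $g>1$, a non-zero rational relation has at
least $e/g$ positive and $e/g$ negative coefficients, so the
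condition holds when $m<e/g$. When $m\geq e/g$ it fails: the segments
with $i\equiv0$ and those with $i\equiv1$ modulo $g$ have the same
total dimension vector. Finally, $m<e/g$ is equivalent to
$n<\lcm(k,e)$. $\bullet$

\subsection{Proof of the main theorem: vanishing}

It remains to prove (a), (b) and (c). Let $\Fl$ be a component of the
complete affine flag variety of a product of general linear groups,
whose Lie algebra we call $\fg'$. All components are isomorphic,
compatibly with their cells. Write $X^\circ_w$ for the cells and
$X_w$ for their closures, and put
$$
\Delta_w=\QQ^!_{X^\circ_w},\qquad \nabla_w=\QQ^*_{X^\circ_w}.
$$
Each simple reflection $s$ defines a $\mathbb{P}^1$-bundle
$\Fl\to\Fl_s$. All our complexes are supported on finite unions of
Schubert varieties.

For any word $(s_1,\ldots,s_r)$, reduced or not, the {\it
Bott-Samelson variety} $Z$ consists of the chains $(x_0,\ldots,x_r)$
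in which $x_0$ is the base point and $x_{i-1},x_i$ have the same
image in $\Fl_{s_i}$. Let $\pi:Z\to\Fl$ be the last coordinate. Let
$D_i=\{x_{i-1}=x_i\}$, $D=\sum D_i$, and $T=T_Z(-\log D)$. The line
bundle $\omega_Z(D)$ is a pull-back by $\pi$
\cite[Prop.~8.1.2]{K}.

The key point is that $T$ is self-dual up to pull-backs. The pairing
we use is modelled on the quadratic form which computes the Maslov
index \cite{T}.

\head{Lemma 1.} {\it There are exact sequences of vector bundles on
$Z$,
$$
0\to A_r\to A\to T\to0,\qquad 0\to A_0\to A\to T^\vee\to0,
$$
in which $A_0$ and $A_r$ are pulled back from $\pi(Z)$.}

\head{Proof.} Let $\fb_i\subset\fg'((z))$ be the Iwahori subalgebra
fixing $x_i$. Its action on the successive quotients of the lattice
chain gives a projection to the Cartan algebra $\ft$. Each $s_i$ acts
on $\ft$ as a transposition. Let $\fl_i\subset\fg'((z))\oplus\ft$ be
the graph of the projection $\fb_i\to\ft$ followed by
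$s_1\cdots s_i$. Consider the form
$$
\beta\bigl((b,u),(c,v)\bigr)
=\mathrm{res}\ \tr(bc)\,\frac{dz}{z}-\tr(uv).
$$
Then $\fl_i^\perp=\fl_i$. Indeed, the residue form on $\fb_i$ is
induced from $\ft$, and $\fb_i^\perp$ is the kernel of the projection.

At every point of $Z$, the space $\fz_i=\fl_{i-1}\cap\fl_i$ has
codimension one in $\fl_{i-1}$ and in $\fl_i$. For if
$x_{i-1}\neq x_i$, then $\fb_{i-1}\cap\fb_i$ has codimension one, and
on it the two projections differ by $s_i$. If $x_{i-1}=x_i$, then
$\fz_i$ is defined by the single condition that the projection be
fixed by $s_i$.

For large $m$, the lattice $\fm=z^m\fg'[[z]]$ lies in every $\fl_i$
at every point of $Z$. Thus $A_i=\fl_i/\fm$ and $B_i=\fz_i/\fm$ are
vector bundles, and $\beta$ pairs any two of the $A_i$. The bundle
$A_0$ is trivial, and $A_r\cong\fb_r/\fm$ is a pull-back. Let
$$
A=\mathrm{coker}\Bigl(\,\bigoplus_{i=1}^rB_i\to
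\bigoplus_{i=0}^rA_i\Bigr),
$$
where $a\in B_i$ maps to $a$ in position $i-1$ and $-a$ in position
$i$. This map remains injective on fibers if we omit either $A_0$ or
$A_r$. So $A_0$ and $A_r$ are subbundles of $A$. The quotient
$T'=A/A_r$ is filtered by the images of $A_{i-1}+\cdots+A_{r-1}$,
with graded pieces the line bundles $A_{i-1}/B_i$. The quotient
$T''=A/A_0$ is filtered by the images of $A_1+\cdots+A_i$, with
graded pieces $A_i/B_i$.

An element of $\fb_i$ moves the tail $(x_{i+1},\ldots,x_r)$ of a
chain and leaves $x_0,\ldots,x_i$ in place. This motion preserves
every $D_j$. An element of $\fz_i$ gives the same motion whether we
regard it as in $\fb_{i-1}$ or in $\fb_i$. We obtain a map $T'\to T$.
It is compatible with the filtration of $T$ given by the tower of
$\mathbb{P}^1$-bundles. It is onto on each graded piece, because a
Borel subalgebra of $\mathfrak{sl}_2$ generates the tangent sheaf of
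$\mathbb{P}^1$ with logarithmic pole at its fixed point. Hence
$T'\cong T$.

For $b,c\in\bigoplus A_i$, put
$$
\langle b,c\rangle=\sum_{i<j}\beta(b_i,c_j).
$$
If $b$ is the image of $a\in B_i$, this equals $\beta(a,c_i)=0$. If
$c$ is the image of $a\in B_j$, it equals $-\beta(b_{j-1},a)=0$. So
we have a pairing of $T'$ with $T''$. It is triangular for the two
filtrations. Its diagonal terms are the pairings of $A_{i-1}/B_i$
with $A_i/B_i$, which are nowhere zero since
$\fl_{i-1}\not\subset\fl_i=\fl_i^\perp$. Hence $T''\cong T^\vee$.
$\bullet$

\head{Lemma 2.} {\it Let $D'$ be a sum of some of the $D_i$. Let $M$
extend the constant sheaf of $Z\setminus D$ by $!$ across $D'$ and by
$*$ across the other $D_i$. If $\pi_*M[r]$ lies in perverse degrees
$\leq0$, then $\pi_*M$ is connective.}

\head{Proof.} Say that a vector bundle $B$ on $Z$ has property (P) if
$$
R^j\pi_*\bigl({\textstyle\bigwedge^p}B\otimes\OO(-D')\bigr)=0
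\qquad\mbox{for all } j>p\geq0 .
$$
Suppose $0\to B'\to B\to B''\to0$ is exact and $B''$ is a pull-back.
Then $\bigwedge^pB$ contains $\bigwedge^pB'$, and the quotient is
filtered by the $\bigwedge^aB'\otimes\bigwedge^{p-a}B''$ with $a<p$.
By the projection formula and induction on $p$, the bundle $B$ has
(P) if and only if $B'$ does. Applying this to the duals of the
sequences in Lemma 1, we see that $T^\vee$ has (P) if and only if $T$
does.

By (H1), (H2) and (H3), we have
$R^j\pi_*\Om^{r-p}(\log D)(-D')=0$ for $j>p$. Since
$\bigwedge^pT=\Om^{r-p}(\log D)\otimes\omega_Z(D)^{-1}$, this says
that $T$ has (P). Hence so does $T^\vee=\Om^1(\log D)$, which is the
assertion. $\bullet$

\medskip
Let $p_1,p_2$ be the projections from the space of pairs of distinct
points of $\Fl$ with the same image in $\Fl_s$. Both are bundles of
affine lines. Put $M*\nabla_s=p_{2*}p_1^*M$. For a chosen reduced
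word $w=s_1\cdots s_r$, put
$M*\nabla_w=M*\nabla_{s_1}*\cdots*\nabla_{s_r}$. In particular
$\Delta_1*\nabla_w=\nabla_w$.

\head{Lemma 3.} {\it The complex $\Delta_u*\nabla_w$ is connective
for all $u,w$. In particular $\Delta_u$ and $\nabla_w$ are
connective.}

\head{Proof.} Concatenate reduced words for $u$ and $w$, and let $D'$
be the sum of the divisors belonging to $u$. By base change,
$\Delta_u*\nabla_w$ is the complex $\pi_*M$ of Lemma 2. Now
$\Delta_u[\dim X_u]$ lies in perverse degrees $\leq0$. This property
is preserved by $p_1^*[1]$, and also by $p_{2*}$, by Artin's theorem
on affine morphisms. So Lemma 2 applies. $\bullet$

\head{Lemma 4.} {\it In any partial affine flag variety, $\QQ^!_U$ is
connective for every locally closed finite union of cells $U$, and
every finite union $S$ of Schubert varieties is good.}

\head{Proof.} By smooth pull-back we may work in $\Fl$. There
$\QQ^!_U$ is an iterated extension of the $\Delta_u$, which proves
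the first claim. It follows that $S$ is good as soon as some larger
finite union $S'$ of Schubert varieties is good, by the triangle
$\QQ^!_{S'\setminus S}\to\QQ_{S'}\to\QQ_S$.

Consider the variety of lattices of colength $m$ in
$z^{-k}\CC[[z]]^l$. Choosing a basis of the quotient gives a
principal $GL(m)$-bundle over it. The total space is an open subset
of $\NN_m\times(\CC^m)^l$, where $\NN_m$ is the cone of nilpotent
$m\times m$ matrices. The inverse images of products of these lattice
varieties exhaust $\Fl$, and $\Fl$ is smooth over the affine
Grassmannian. So it suffices to show that the nilpotent cone $\NN$ of
a sum $\fk$ of general linear Lie algebras is good.

Let $\mu:\tilde\fk\to\fk$ be the Grothendieck-Springer map. There is
a smooth map from $\tilde\fk$ to the Cartan algebra $\ft$ of $\fk$,
whose zero fiber is the Springer resolution $\tilde\NN$. By the
decomposition theorem, $\QQ_\fk$ is a summand of
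$\mu_*\QQ_{\tilde\fk}$. So $\QQ^!_{\fk\setminus\NN}$ is a summand of
$\mu_*\QQ^!_{\tilde\fk\setminus\tilde\NN}$. By (\ref{good}) it is
enough to prove that
$$
H^j(\tilde\fk,J^p)=0\quad\mbox{for } j>p,\qquad\mbox{where}\quad
J^p=\ker\bigl(\Om^p_{\tilde\fk}\to\Om^p_{\tilde\NN}\bigr).
$$
The variety $\tilde\NN$ is symplectic, of dimension $2\nu$ say, and
semismall over $\NN$. By (H3), as in \cite{Ka},
$$
H^j(\tilde\NN,\Om^p)=H^j(\tilde\NN,\Om^{2\nu-p})=0\qquad(j>p).
$$
By the graded Nakayama lemma, the same vanishing holds for the
relative forms $\Om^p_{\tilde\fk/\ft}$. Now $J^p$ is filtered by the
sheaves $\Om^{p-a}_{\tilde\fk/\ft}\otimes\bigwedge^a\ft^*$ with
$a\geq1$, together with $\ft^*\cdot\Om^p_{\tilde\fk/\ft}$. The last
sheaf has a finite Koszul resolution, on the left, by sums of copies
of $\Om^p_{\tilde\fk/\ft}$. So none of these sheaves has cohomology
in degrees greater than $p$. $\bullet$

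\head{Lemma 5.} {\it Let $U\subset\Fl$ be a smooth, connected,
locally closed finite union of cells. Then $\QQ^*_U$ is connective,
and $\tau(\QQ^*_U)$ is generated by the image of
$H^0(\Fl,\Om(\QQ^*_U))$.}

\head{Proof.} First let $U=X^\circ_w$, with $w=s_1\cdots s_r$
reduced, and put $w_i=s_1\cdots s_i$. Choose finite unions of
Schubert varieties $S_1\supset\cdots\supset S_r\supset X_w$ such that
$S_i$ is a union of fibers of $\Fl\to\Fl_{s_i}$. For any
$S\supset X_{w_i}$, restriction to the cell gives a map
$\epsilon_i:\QQ_S\to\nabla_{w_i}$, compatibly with shrinking $S$.
Since $p_2$ is a bundle of affine lines, we have
$\QQ_{S_i}*\nabla_{s_i}=\QQ_{S_i}$, and under this identification
$\epsilon_{i-1}*\nabla_{s_i}=\epsilon_i$. Restricting successively to
$S_2,\ldots,S_r$, we find that the map
$$
\epsilon_0*\nabla_w:\ \QQ_{S_1}*\nabla_w\to\nabla_w
$$
factors through $\epsilon_r:\QQ_{S_r}\to\nabla_w$. The fiber of the
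displayed map is an iterated extension of the $\Delta_u*\nabla_w$, so
it is connective by Lemma 3. Hence $\tau(\epsilon_0*\nabla_w)$ is
onto, and so is $\tau(\epsilon_r)$. Since $S_r$ is good,
$\tau(\nabla_w)$ is generated by the image of the global section $1$.

In general, let $X^\circ_w$ be a cell of $U$ of least dimension, and
let $c$ be its codimension. It is closed in $U$. If its complement
$U'$ is non-empty, we have the Gysin triangle
$$
\nabla_w(-c)[-2c]\to\QQ^*_U\to\QQ^*_{U'} .
$$
By induction, $\QQ^*_U$ is connective. Since $X^\circ_w$ is an affine
space, (H1) gives $H^1(\Fl,\Om(\nabla_w))=0$. So global classes lift
from $U'$ to $U$, and the generation follows from the right exactness
of $\tau$. $\bullet$

\medskip
We now apply Proposition 1.4. Let $\rho$ be the smooth projection
from $\Fl$ to the partial affine flag variety which appears there,
and put $U=\rho^{-1}(O')$. Statements (a) and (b) follow from Lemmas
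4 and 5, by descent along $\rho$ and restriction to the open set
$\NN_V$.

For (c), choose an $H$-equivariant log resolution of $O'$. It
restricts to one of $O$, and pulls back to a log resolution $(Z,D)$
of $U$. Since $Z$ is complete,
$$
H^0(\Fl,\Om(\QQ^*_U))=\bigoplus_pH^p(Z,\Om^p(\log D))
=\bigoplus_p\gr^p_FH^{2p}(U,\CC).
$$
The connected group $H$ acts trivially on this space. So by Lemma 5,
the sheaf $\tau(\QQ^*_U)=\rho^*\tau(\QQ^*_{O'})$ is generated by
invariant global sections. As $\rho$ is a bundle of finite flag
varieties, these sections come from $\tau(\QQ^*_{O'})$, and they
generate it. This gives (c), and completes the proof of Theorem 2.2.

\subsection{Deformation rings}

Let $F$ be a non-archimedean local field whose residue field has $q$
elements, and let $\ell>n$ be a prime not dividing $q$. Let $\fo$ be
the ring of integers in a finite extension of $\QQ_\ell$, with
uniformizer $\varpi$. Fix a continuous representation
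$$
\bar\rho:\mathrm{Gal}(\overline F/F)\to GL(n,\fo/\varpi)
$$
on which inertia acts unipotently. Its framed deformation ring
$R^\square$ is a completed local ring of the $\fo$-scheme of pairs of
invertible matrices with $\Phi\Sigma\Phi^{-1}=\Sigma^q$. Here $\Phi$
and $\Sigma$ are the images of Frobenius and of a generator of tame
inertia (see \cite{F}, \cite{FS}).

Define $R_\Lam(\bar\rho)$ to be the reduced quotient of $R^\square$
given by the Zariski closure of the $\overline\QQ_\ell$-points at
which $\Sigma$ is unipotent with Jordan type in $\Lam$. Define
$R_\lam(\bar\rho)$ in the same way from the points of Jordan type
exactly $\lam$. We count the zero ring as Cohen-Macaulay.

\head{Proposition.} {\it There is a constant $\ell_0(n)$ such that
the following hold for all $F$ and all primes $\ell>\ell_0(n)$ not
dividing $q$.\\
(i) For every $\bar\rho$ and every lower set $\Lam$, the ring
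$R_\Lam(\bar\rho)$ is Cohen-Macaulay, and $R_\Lam(\bar\rho)/\varpi$
is reduced.\\
(ii) Let $e$ be the order of $q$ modulo $\ell$. The rings
$R_\lam(\bar\rho)$ are Cohen-Macaulay for all $\fo$ and $\bar\rho$ if
and only if $\lam=(k^m)$, with $\gcd(k,e)=1$ or $n<\lcm(k,e)$.}

\head{Proof.} Regard $q$ as a variable. Let $\WW_\Lam$ and $\WW_\lam$
be the closures of $W_\Lam$ and $W_\lam$ in
$GL(n)\times\mathbb{G}_m\times M_n$ over $\ZZ$. There are finitely
many of these schemes, and in characteristic zero they are flat over
the $q$-line. Flatness, and the Cohen-Macaulay property and geometric
reducedness of fibers, are constructible conditions. A constructible
set with no point of characteristic zero lies over finitely many
primes. So, by Theorem 2.2, the following hold after inverting all
primes up to some $\ell_0(n)\geq n$.
\begin{itemize}
\item The schemes $\WW_\Lam$ and $\WW_\lam$ are flat over
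$\ZZ[q^{\pm1}]$.
\item The fibers of $\WW_\Lam$ are Cohen-Macaulay and geometrically
reduced.
\item A fiber of $\WW_\lam$ is Cohen-Macaulay exactly under the
condition of Theorem 2.2(iii). Indeed, for a rectangle the
exceptional $q$ are the roots of a fixed product of cyclotomic
polynomials of orders at most $n$.
\end{itemize}

Now specialize $q$ to the given integer in $\fo$. The resulting
schemes are flat over $\fo$. Their generic fibers are reduced, by
Theorem 2.2(i) and the end of \S1.2. By Proposition 1.1, they are
therefore the reduced closures of the loci of the prescribed Jordan
types. Since $N^n=0$ on them and $\ell>n$, the map
$(\Phi,N)\mapsto(\Phi,\exp N)$ embeds them as closed subschemes of
the scheme of pairs $(\Phi,\Sigma)$. By excellence, their completed
local rings at the closed points of the special fiber are the
non-zero rings $R_\Lam(\bar\rho)$ and $R_\lam(\bar\rho)$. A flat
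local $\fo$-algebra is Cohen-Macaulay if and only if its reduction
modulo $\varpi$ is, and both claims follow. $\bullet$

\bigskip\noindent
{\bf Concluding remarks}
\\[.5em]
The fiber at $q=1/p$ is the moduli space of framed
$(\varphi,N)$-modules over $\QQ_p$ studied in \cite{B}. Since $(2,1)$
is not a rectangle, its subregular component for $GL(3)$ is not
Cohen-Macaulay, and so is not a local complete intersection. This
case shows the whole picture in miniature. At
$\Phi_0=\mathrm{diag}(1,q,q^2)$ the local model is, up to a smooth
factor,
$$
y_1N_1=y_2N_2=0\quad\mbox{in }\CC^4,
$$
the cone over a quadrilateral. The subregular component consists of
two opposite sides. Adding the component $N=0$ joins them into a
path, which is Cohen-Macaulay.

At $q=1$, the variety underlying $W_{\lam,1}$ is the open part of the
conormal variety of $\overline{O_\lam}$ on which $\Phi$ is
invertible. Translating $\Phi$ by scalars, we see from Theorem 2.2(i)
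that the union of these conormal varieties over any lower set is
Cohen-Macaulay.

Finally, the constant $\ell_0(n)$ comes from spreading out, and we
give no bound for it. Nor do we treat inertial types which are not
unipotent.

\end{document}
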